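\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Kf}{K_f^{\mathrm{fine}}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[]{A short proof that finely quasiconformal mappings are quasiconformal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti proved that a planar homeomorphism is a Sobolev mapping if its fine distortion is
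locally integrable and finite outside a set of $\sigma$-finite length, and that it is
quasiconformal if the fine distortion is bounded.
We give a short proof that needs no Whitney coverings, planar topology or fine differentiability,
and that works in $\R^n$ for every $n\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$ and let $f$ be a homeomorphism between open subsets of $\R^n$.
In the metric definition, quasiconformality of $f$ means boundedness of the function
\[
K_f(x):=\limsup_{r\to 0}\left(\frac{\diam f(B(x,r))^n}{|f(B(x,r))|}\right)^{1/(n-1)},
\]
where $|\cdot|$ is the Lebesgue measure.
A line of research going back to Gehring \cite{Ge60,Ge62} asks how far this condition can be
weakened without losing Sobolev regularity.
Koskela--Rogovin \cite{KoRo} proved that $f\in W^{1,1}_{\loc}$ as soon as $K_f$ is locally integrable
and finite outside a set of $\sigma$-finite $\mathcal H^{n-1}$-measure.
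Related results are due to Kallunki--Martio \cite{KaMa}, Balogh--Koskela--Rogovin \cite{BKR},
Williams \cite{Wi}, and Ntalampekos \cite{Nt}, among others.

Lahti \cite{La} weakened the condition by ignoring a thin part of each ball. He defined
\[
K_{f,U}(x,r):=\left(\frac{\diam f(B(x,r)\cap U)^n}{|f(B(x,r))|}\right)^{1/(n-1)},
\qquad
\Kf(x):=\inf_U\,\limsup_{r\to 0}K_{f,U}(x,r),
\]
with $U$ ranging over the $1$-finely open sets that contain $x$; see Section \ref{sec:prelis}.
He showed that in the plane, $\Kf$ can replace $K_f$ in the above criterion,
and he asked whether this is true in higher dimensions.
We give a simpler proof of his theorem, which also answers this question.
The main step is the following result, in which $J_f$ is the volume derivative \eqref{eq:Jacobian}.

\begin{theorem}\label{thm:basic}
Let $f\colon\Om\to\Om'$ be a homeomorphism between open subsets of $\R^n$.
Assume that $\Kf<\infty$ outside a set $E$ which meets almost every line parallel to a coordinate axis
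in an at most countable set, and that $\Kf\le h$ for some $h\in L^1_{\loc}(\Om)$.
Then $f\in W^{1,1}_{\loc}(\Om;\R^n)$ and
\begin{equation}\label{eq:distortion}
\Vert\nabla f\Vert^n\le C h^{n-1}J_f\quad\textrm{a.e. in }\Om,
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

For $1\le p<n$ put $q:=p(n-1)/(n-p)$, and for $p=n$ put $q:=\infty$.
In the plane $q=p^*/2$, where $p^*$ is the Sobolev conjugate of $p$.
The case $n=2$ of the next theorem is the main result of \cite{La}.

\begin{theorem}\label{thm:main}
Let $f\colon\R^n\to\R^n$ be a homeomorphism and let $1\le p\le n$.
Assume that $\Kf\in L^q_{\loc}(\R^n)$, and that $\Kf$ is finite outside a set of
$\sigma$-finite $\mathcal H^{n-1}$-measure. Then $f\in W^{1,p}_{\loc}(\R^n;\R^n)$.
If $p=n$, then $\Kf=K_f$ a.e. and $f$ is quasiconformal in every bounded domain;
it is quasiconformal in all of $\R^n$ if and only if $\Kf\in L^\infty(\R^n)$.
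\end{theorem}

The statement of \cite[Theorem 1.3]{La} does not separate local from global bounds when $p=2$,
but its proof uses the global bound to obtain global quasiconformality.
The distinction is necessary: by Lemma \ref{lem:diff} below, the mapping
$f(x_1,x_2)=(x_1+x_1^3,x_2)$ has $\Kf(x)=\frac4\pi(1+3x_1^2)$, which is locally bounded,
yet $f$ is not quasiconformal in $\R^2$.

\begin{corollary}\label{cor:main}
Every homeomorphism $f\colon\R^n\to\R^n$ with $\sup_{\R^n}\Kf<\infty$ is quasiconformal.
\end{corollary}

The proof in \cite{La} builds Whitney-type coverings, uses capacity estimates to find a circle inside
each finely open set, and joins these circles into connected chains.
This gives a BV estimate, which is then combined with a fine differentiability theorem for BV functions.
We avoid all of this by never estimating $f$ on a whole ball or circle.
The finely open sets attached to two nearby points $x,y$ each fill more than half of a common ball.
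So they share a point, and this bounds $|f(x)-f(y)|$.
Such a two-point bound suffices to estimate the length of any projection of the image of a line segment.

The ingredients are classical. Comparing two points through a common point of two sets of high density
is a standard device in the theory of approximate differentiability, see Federer \cite[3.1.8]{Fe}.
Working along a line with balls of one size and applying H\"older's inequality goes back to Gehring,
see \cite[Section 31]{Vai}. Bounding an increment by the measure of the image is the idea behind the
Banach--Zarecki theorem. From \cite{La} we take the use of a lower semicontinuous majorant,
together with sets on which the estimates are uniform, and the two easy
Lemmas \ref{lem:density} and \ref{lem:diff} have counterparts there.
Sobolev criteria based on oscillation outside sets of small capacity are studied by
Lahti \cite{La2} and Lahti--Li \cite{LaLi}.
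We use no result from these three papers, and none of the regularity criteria mentioned above.

\section{Preliminaries}\label{sec:prelis}

We write $B(x,r)$ for an open ball, $|A|$ for the Lebesgue outer measure of $A\subset\R^n$,
and $\omega_n:=|B(0,1)|$. The operator norm of a matrix $T$ is $\Vert T\Vert$.
The letter $C$ stands for constants depending only on $n$.
Majorants such as $h$ are defined at every point and may take the value $\infty$.
The Lebesgue outer measure $\mathcal L^1$ on $\R$ satisfies
\begin{equation}\label{eq:increasing}
\mathcal L^1\Big(\bigcup_{k=1}^\infty S_k\Big)=\lim_{k\to\infty}\mathcal L^1(S_k)
\quad\textrm{whenever }S_1\subset S_2\subset\ldots,
\end{equation}
whether or not the sets are measurable; see \cite[Section 1.1]{EvGa}.

For a homeomorphism $f\colon\Om\to\Om'$, the formula $\mu(A):=|f(A)|$ defines a Radon measure on $\Om$.
By the differentiation theorem for measures \cite[Section 1.6]{EvGa}, the limit
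\begin{equation}\label{eq:Jacobian}
J_f(x):=\lim_{r\to0}\frac{\mu(B(x,r))}{\omega_n r^n}
\end{equation}
exists and is finite a.e., and $\int_\Om J_f\,dx\le|\Om'|$.

The Vitali--Carath\'eodory theorem \cite[p. 108]{HKST} says that a nonnegative integrable function $h$
on an open set is the $L^1$-limit of lower semicontinuous functions $h_j\ge h$.
We also use the ACL criterion \cite[Section 4.9]{EvGa}: a continuous mapping is in $W^{1,1}_{\loc}$
if it is absolutely continuous on almost every line parallel to a coordinate axis and its
partial derivatives are locally integrable.
A set of $\sigma$-finite $\mathcal H^{n-1}$-measure meets almost every such line in an at most countable set,
see \cite[Section 30]{Vai}.

As in \cite{La}, we work with the analytic definition of quasiconformality,
which is well known to be equivalent to the metric one.

\begin{definition}\label{def:qc}
A homeomorphism $f\colon\Om\to\Om'$ is quasiconformal if $f\in W^{1,n}_{\loc}(\Om;\R^n)$ and,
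for some $K<\infty$, we have $\Vert\nabla f\Vert^n\le K|\det\nabla f|$ a.e.
\end{definition}

The following classical facts are needed only in Section \ref{sec:main},
after Sobolev regularity has been proved.
\begin{itemize}
\item[(F1)] A homeomorphism in $W^{1,n}_{\loc}$ is differentiable a.e. \cite[Chapter 2]{HeKo}.
\item[(F2)] If a homeomorphism $f$ is differentiable at $x$, then $J_f(x)=|\det\nabla f(x)|$
\cite[Section 24]{Vai}.
\item[(F3)] If $f$ is quasiconformal, then $\det\nabla f\ne0$ a.e. \cite[Section 33]{Vai}.
\end{itemize}

\begin{definition}
The $1$-capacity $\capa_1(A)$ of $A\subset\R^n$ is the infimum of $\Vert u\Vert_{L^1}+\Vert\nabla u\Vert_{L^1}$
over those $u\in W^{1,1}(\R^n)$ that are at least $1$ in a neighborhood of $A$.
A set $U\subset\R^n$ is $1$-finely open if
\[
\lim_{r\to0}\frac{\capa_1(B(x,r)\setminus U)}{r^{n-1}}=0\quad\textrm{for every }x\in U.
\]
\end{definition}

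The next lemma is all that we need to know about capacity.

\begin{lemma}\label{lem:density}
If $U$ is $1$-finely open and $x\in U$, then $|B(x,r)\setminus U|/r^n\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
If $u$ is admissible for $\capa_1(A)$, the Sobolev inequality gives
$|A|^{(n-1)/n}\le\Vert u\Vert_{L^{n/(n-1)}}\le C\Vert\nabla u\Vert_{L^1}$.
Hence $|A|^{(n-1)/n}\le C\capa_1(A)$. Take $A=B(x,r)\setminus U$ and divide by $r^{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:basic}}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
The claim is local, so it is enough to prove it in an open cube $Q$ with $\overline Q\subset\Om$.
Choose $r_0>0$ so that the closed $3r_0$-neighborhood $Q'$ of $Q$ lies in $\Om$.

We may assume that $h$ is lower semicontinuous in $Q$ and that $h>\Kf$ in $Q\setminus E$.
Indeed, if the $h_j$ are given by the Vitali--Carath\'eodory theorem in $Q$, then the functions $h_j+1/j$
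have these properties. A subsequence of them converges to $h$ a.e.,
and \eqref{eq:distortion} passes to the limit.

For $0<r<r_0$, define a Borel function on $Q$ by
\[
g_r(z):=\left(h(z)^{n-1}\,\frac{\mu(B(z,3r))}{r^n}\right)^{1/n}.
\]

\emph{Step 1: two nearby points.}
For each $x\in Q\setminus E$, fix a $1$-finely open set $U_x\ni x$ with
$\limsup_{r\to0}K_{f,U_x}(x,r)<h(x)$.
For $k\in\N$, let $A_k$ be the set of those $x\in Q\setminus E$ such that for all $0<r<r_0/k$,
\begin{gather}
|B(x,2r)\setminus U_x|<\tfrac12\omega_nr^n,\label{eq:half}\\
K_{f,U_x}(x,2r)\le h(z)\quad\textrm{for every }z\in Q\cap B(x,2r).\label{eq:below h}
\end{gather}
The sets $A_k$ increase with $k$. By Lemma \ref{lem:density} and the lower semicontinuity of $h$,
their union is $Q\setminus E$. We do not need them to be measurable.

Let $0<r<r_0/k$ and let $I\subset Q$ be a line segment of length at most $r$. We claim that
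\begin{equation}\label{eq:two point}
\diam f(I\cap A_k)\le 2r\inf_I g_r,
\end{equation}
where $\diam\emptyset=0$. Take $x,y\in I\cap A_k$ and $z\in I$. Then
\[
B(z,r)\subset B(x,2r)\subset B(z,3r),
\]
and the same is true with $y$ in place of $x$.
By \eqref{eq:half}, each of $B(z,r)\setminus U_x$ and $B(z,r)\setminus U_y$ has outer measure less than
$\frac12|B(z,r)|$. So there is a point $w\in B(z,r)\cap U_x\cap U_y$.
Both $x$ and $w$ lie in $B(x,2r)\cap U_x$, and thus by \eqref{eq:below h},
\[
|f(x)-f(w)|^n\le K_{f,U_x}(x,2r)^{n-1}\mu(B(x,2r))\le h(z)^{n-1}\mu(B(z,3r))=r^ng_r(z)^n.
\]
The same bound holds for $|f(y)-f(w)|^n$, and \eqref{eq:two point} follows.

\emph{Step 2: a line segment.}
Let $\gamma=[a,b]\subset Q$ be a segment, $a\ne b$, such that $\gamma\cap E$ is at most countable.
We claim that
\begin{equation}\label{eq:segment}
|f(b)-f(a)|\le 4\liminf_{r\to0}\int_\gamma g_r\,ds.
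\end{equation}
Let $u:=\langle f,e\rangle$, where $e$ is the unit vector in the direction of $f(b)-f(a)$.
Since $u$ is continuous, $u(\gamma)$ contains an interval of length $|f(b)-f(a)|$.
The set $u(\gamma\cap E)$ is at most countable, so by \eqref{eq:increasing},
\[
|f(b)-f(a)|\le\mathcal L^1(u(\gamma\setminus E))=\lim_{k\to\infty}\mathcal L^1(u(\gamma\cap A_k)).
\]
Fix $k$. For $0<r<\min\{r_0/k,|b-a|\}$, divide $\gamma$ into segments $I_1,\ldots,I_m$ with lengths between
$r/2$ and $r$. By \eqref{eq:two point},
\[
\mathcal L^1(u(\gamma\cap A_k))\le\sum_{i=1}^m\diam f(I_i\cap A_k)
\le\sum_{i=1}^m2r\inf_{I_i}g_r\le4\int_\gamma g_r\,ds.
\]
Letting first $r\to0$ and then $k\to\infty$ proves \eqref{eq:segment}.

\emph{Step 3: the limit of $g_r$.}
By \eqref{eq:Jacobian}, as $r\to0$ we have
\[
g_r\to g:=(3^n\omega_nh^{n-1}J_f)^{1/n}\quad\textrm{a.e. in }Q.
\]
Fubini's theorem gives $\int_Q\mu(B(z,3r))\,dz\le\omega_n(3r)^n\mu(Q')$. Thus by H\"older's inequality,
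\[
\int_Sg_r\,dz\le\left(\int_Sh\,dz\right)^{(n-1)/n}\big(3^n\omega_n\mu(Q')\big)^{1/n}
\quad\textrm{for every measurable }S\subset Q.
\]
So the functions $g_r$ are uniformly integrable, and $g_r\to g$ in $L^1(Q)$ by Vitali's convergence theorem.

Choose $r_j\to0$ so that $g+\sum_j|g_{r_j}-g|\in L^1(Q)$.
For almost every line $L$ parallel to a coordinate axis, this function is integrable on $L\cap Q$
and $L\cap E$ is at most countable. On such a line $g_{r_j}\to g$ in $L^1(L\cap Q)$,
and \eqref{eq:segment} yields
\[
|f(b)-f(a)|\le4\int_{[a,b]}g\,ds\quad\textrm{for all }a,b\in L\cap Q.
\]
Hence $f$ is absolutely continuous on these lines, and $|\partial f/\partial x_i|\le4g$ a.e. in $Q$
for $i=1,\ldots,n$. Therefore $f\in W^{1,1}(Q;\R^n)$ and $\Vert\nabla f\Vert\le4\sqrt n\,g$ a.e. in $Q$,
which is \eqref{eq:distortion}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

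We first compute $\Kf$ at points of differentiability.

\begin{lemma}\label{lem:diff}
If a homeomorphism $f\colon\Om\to\Om'$ is differentiable at $x$ and $\det\nabla f(x)\ne0$, then
\begin{equation}\label{eq:identity}
\Kf(x)^{n-1}=K_f(x)^{n-1}=\frac{2^n}{\omega_n}\,\frac{\Vert\nabla f(x)\Vert^n}{|\det\nabla f(x)|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T:=\nabla f(x)$, and let $v$ be a unit vector with $|Tv|=\Vert T\Vert$.
Let $U\ni x$ be $1$-finely open and let $0<\delta<1/2$.
By Lemma \ref{lem:density}, for small $r$ the set $U$ meets both of the balls
$B(x\pm(1-\delta)rv,\delta r)\subset B(x,r)$. Hence differentiability gives
\[
(2-4\delta)\Vert T\Vert r-o(r)\le\diam f(B(x,r)\cap U)\le2\Vert T\Vert r+o(r).
\]
As $\delta$ is arbitrary, this and (F2) show that $K_{f,U}(x,r)^{n-1}$ tends to the right-hand side of
\eqref{eq:identity} as $r\to0$. This holds for every $U$, including $U=\R^n$.
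\end{proof}

Theorem \ref{thm:main} will follow from a version for open sets, which does not require $\Kf$ to be measurable.
For $n=2$ it recovers \cite[Theorem 4.7]{La}.

\begin{theorem}\label{thm:general}
Let $1\le p\le n$. In addition to the assumptions of Theorem \ref{thm:basic}, suppose that
$|\Om'|<\infty$ and $h\in L^q(\Om)$. Then $f\in W^{1,p}_{\loc}(\Om;\R^n)$ and
\begin{equation}\label{eq:energy}
\Vert\nabla f\Vert_{L^p(\Om)}\le C\Vert h\Vert_{L^q(\Om)}^{(n-1)/n}\,|\Om'|^{1/n}.
\end{equation}
If $p=n$, then $f$ is quasiconformal, and a.e. in $\Om$ we have $J_f=|\det\nabla f|>0$ and
\eqref{eq:identity}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:basic}, $f\in W^{1,1}_{\loc}(\Om;\R^n)$ and
$\Vert\nabla f\Vert\le Ch^{(n-1)/n}J_f^{1/n}$ a.e.
Since $\frac1p=\frac{n-1}{nq}+\frac1n$ and $\int_\Om J_f\,dx\le|\Om'|$,
H\"older's inequality gives \eqref{eq:energy}. As $f$ is continuous, it is in $W^{1,p}_{\loc}(\Om;\R^n)$.

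Let $p=n$. By (F1) and (F2), $f$ is differentiable with $J_f=|\det\nabla f|$ a.e.
Since $h\in L^\infty(\Om)$, inequality \eqref{eq:distortion} now says that $f$ is quasiconformal.
By (F3), Lemma \ref{lem:diff} applies at almost every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As recalled in Section \ref{sec:prelis}, the exceptional set meets almost every line parallel to a coordinate
axis in an at most countable set. So Theorem \ref{thm:general} applies with $h=\Kf$ in every bounded domain.
This proves all the claims except the last one.
If $p=n$, then \eqref{eq:identity} holds a.e. in $\R^n$, and so the inequality in
Definition \ref{def:qc} holds in $\R^n$ with some constant if and only if $\Kf\in L^\infty(\R^n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:general} in every ball, with $p=n$, $E=\emptyset$ and the constant function
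$h=\sup_{\R^n}\Kf$. By \eqref{eq:identity}, the constant in Definition \ref{def:qc} can be chosen
independently of the ball.
\end{proof}

We end with two remarks. Fine openness was used only through Lemma \ref{lem:density}.
Hence all the results remain true if the infimum defining $\Kf(x)$ is taken over the larger family of all sets
$U\ni x$ with $|B(x,r)\setminus U|=o(r^n)$.

Lahti \cite{La} also asked whether ``$\limsup$'' can be replaced by ``$\liminf$'' in the definition of $\Kf$,
and whether his theorem extends to metric measure spaces. We do not settle these questions.
In particular, our argument needs the upper limit, because Steps 1 and 2 use the same radius $r$ at all points of $A_k$.

\end{document}
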